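\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemme}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand\N{\mathbb N}
\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\R{\mathbb R}
\newcommand\T{\mathbb T}
\newcommand\Part{\mathcal P}
\newcommand\Ab{\operatorname{Ab}}
\newcommand\one{\mathbf 1}
\newcommand\abs[1]{\left|#1\right|}
\newcommand\norm[1]{\left\|#1\right\|}
\newcommand\defi[1]{\textbf{#1}}

\title[The inner point criterion]{An elementary proof of the inner point
criterion for Pisot substitutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mercat and Akiyama proved that the subshift of an irreducible Pisot unit
substitution has pure discrete spectrum exactly when a piece of its discrete
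line has an inner point. We prove both implications, together with the
isomorphism with a translation on a torus, by counting positions in the fixed
point. The proof uses no tiling flow, no coincidence theorem, and nothing about
the boundary of the Rauzy fractal.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Fibonacci word codes a rotation of the circle. In 1982,
G.~Rauzy~\cite{rauzy} discovered that the fixed point of $a\mapsto ab$,
$b\mapsto ac$, $c\mapsto a$ codes in the same way a translation of a torus of
dimension two. In 2001, P.~Arnoux and S.~Ito~\cite{AI} developed this geometric
approach for irreducible Pisot unit substitutions. Pure discreteness of the
spectrum was then related to several coincidence conditions
(see~\cite{IR,BK,Lee}).

In 2018, P.~Mercat and S.~Akiyama put a topology on $\N^A$, where $A$ is the
alphabet. Their main theorem~\cite[Theorem~3.3]{MA} says that the spectrum is
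pure discrete if and only if one piece of the discrete line has non-empty
interior. To prove that the condition is sufficient, they show that the Rauzy
fractal tiles, using that its boundary is negligible, and they apply a general
criterion on domain exchanges. To prove that it is necessary, they pass to the
tiling flow by a theorem of Clark and Sadun~\cite{CS}, get an algebraic
coincidence from a theorem of Lee~\cite{Lee}, and study iterated difference sets
with a lemma from~\cite{BK,Sing}.

The sufficient condition was extended to $S$-adic words in~\cite{PFN}, again
with Rauzy fractals, and a counterpart of the theorem for tilings in higher
dimension is given in~\cite{LAL}. In~\cite{BMNST}, pure discreteness of tiling
flows is deduced from super coincidence without Rauzy fractals, by means of
diffraction theory. Proofs of the Pisot substitution conjecture itself have also
been announced (see~\cite{Nak} and~\cite[Remark~1.1]{BMNST}). Nothing below
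depends on them.

In this article we prove the theorem of Mercat and Akiyama directly on the
one-sided fixed point $u$: see theorem~\ref{main}. We take for granted only the
Perron--Frobenius theorem, the minimality and unique ergodicity of primitive
substitution subshifts, and the Kronecker--Weyl theorem.

In section~\ref{s_suff}, we start from one inner point. The substitution spreads
it over sets of positions of density close to one, and at these positions the
letter of $u$ can be read on the torus. It follows that the factor map onto the
torus is almost everywhere one-to-one.

In section~\ref{s_nec}, we start from a pure discrete spectrum. If $M$ is the
incidence matrix and $z\in\N^A$ is fixed, the translation by $M^nz$ sends nearly
every point of a long initial part of the discrete line into its own piece. A
whole neighborhood of $0$ is controlled by finitely many vectors $z$, so one
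point suits all of them, and this is an inner point.

Several steps adapt classical arguments, notably of Dekking~\cite{Dek},
Host~\cite{Host} and Solomyak~\cite{Sol}. We name the source at each of these
steps, and we give all the proofs.

\section{The discrete line and its topology}

\subsection{Substitution and subshift}

Let $A$ be a finite alphabet and $\N=\{0,1,2,\dots\}$. For a finite word $w$, we
denote by $\abs w$ its length and by $\Ab(w)\in\N^A$ the vector that counts its
letters. We put $e_a=\Ab(a)$ and, for $x\in\R^A$,
\[
  h(x)=\sum_{a\in A}x_a,\qquad \norm x=\max_{a\in A}\abs{x_a}.
\]
Let $s$ be a substitution over $A$ with incidence matrix $M$, so that
$\Ab(s(w))=M\Ab(w)$. We assume that $s$ is an \defi{irreducible Pisot unit
substitution}: the characteristic polynomial of $M$ is irreducible over $\Q$, it
has a root $\beta>1$, its other roots have modulus less than one, and
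$\det M=\pm1$. Then $\abs A\geq2$, and the powers of $s$ are of the same kind.

The non-negative matrix $M$ is irreducible and has only one eigenvalue of
maximal modulus, so it is primitive. Let $\omega$ and $\ell$ be positive right
and left eigenvectors for $\beta$, with $h(\omega)=1$, and let
$\kappa=\max_a\ell_a/\min_a\ell_a$. Since $\ell\cdot M^ne_a=\beta^n\ell_a$, we have
\begin{equation}\label{growth}
  \kappa^{-1}\beta^n\leq\abs{s^n(a)}\leq\kappa\beta^n
  \qquad(a\in A,\ n\in\N).
\end{equation}

Let $u=u_0u_1\dots\in A^\N$ be a periodic point of $s$. Replacing $s$ by a
power, we assume that $s(u)=u$ and that $\abs{s(a)}\geq2$ for all $a$. Let $S$ be
the shift and $X=\overline{S^\N u}$. By primitivity (see~\cite[Chapter~5]{Que}),
every letter occurs in $u$, every factor of $u$ occurs with bounded gaps, and $X$
carries a unique $S$-invariant Borel probability measure $\mu$, which is ergodic.
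The subshift has \defi{pure discrete spectrum} if the eigenfunctions of
$f\mapsto f\circ S$ span a dense subspace of $L^2(\mu)$.

\subsection{Discrete line}

Let $p_k=\Ab(u_0\dots u_{k-1})$. The \defi{discrete line} and its
\defi{pieces} are
\[
  D_u=\{p_k\mid k\in\N\},\qquad D_{u,a}=\{p_k\mid u_k=a\}\quad(a\in A).
\]
Note that $p_k$ is the only point $x$ of $D_u$ with $h(x)=k$.

We say that $j$ is a \defi{child} of $k$, and that $k$ is the \defi{parent} of
$j$, if the position $j$ of $u=s(u_0)s(u_1)\dots$ falls in the block $s(u_k)$. If
$w$ is the part of this block before the position $j$, then $wu_j$ is a prefix of
$s(u_k)$, and therefore
\begin{equation}\label{child}
  p_j=Mp_k+\Ab(w),\qquad MD_{u,u_k}+\Ab(w)\subseteq D_{u,u_j}.
\end{equation}
Let $\pi(x)=x-h(x)\omega$ be the projection along $\omega$ onto the hyperplane
$\Part=\ker h$.

\begin{lemme}\label{l_basic}
The coordinates of $\omega$ are linearly independent over $\Q$, the maps
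$\pi M^n$ tend to $0$, and $\pi(D_u)$ is bounded.
\end{lemme}

\begin{proof}
The rational linear forms $\phi$ with $\phi(\omega)=0$ form a proper subspace
which is invariant under $\phi\mapsto\phi\circ M$. By irreducibility, this
subspace is zero. Next, $\pi M^n$ vanishes on $\omega$, and the other eigenvalues
of $M$ have modulus less than one, so $\pi M^n\to0$ exponentially fast. Finally,
the parent of $j$ is at most $j/2$. Iterating~\eqref{child}, we can thus write
$p_j$ as a finite sum $\sum_nM^n\Ab(w_n)$ with words $w_n$ of bounded length.
\end{proof}

\subsection{Factor map onto the torus}

Let $\Gamma_0=\Z^A\cap\Part$ and $\T=\Part/\Gamma_0$. We denote by $\lambda$ the
Haar probability measure of $\T$, and by $\norm\xi$ the smallest norm of a
representative of $\xi\in\T$. The vectors $\pi(e_a)$ all have the same class
$\alpha\in\T$. For $t\in\Z$, the representatives of $t\alpha$ are the vectors
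$\pi(z)$ with $z\in\Z^A$ and $h(z)=t$.

In the basis $(e_a-e_b)_{b\neq a}$ of $\Gamma_0$, the coordinates of $\pi(e_a)$
are the $\omega_b$, $b\neq a$. By lemma~\ref{l_basic}, these numbers and $1$ are
rationally independent. Hence, by the Kronecker--Weyl theorem
(see~\cite[Chapter~4]{EW}), the translation $T\colon\xi\mapsto\xi+\alpha$ is
minimal and uniquely ergodic, and $(k\alpha)_{k\in\N}$ is equidistributed.

The next lemma is a case of the Gottschalk--Hedlund theorem~\cite{GH}
(compare~\cite[Lemma~2.8]{MA}).

\begin{lemme}\label{l_F}
There is a continuous map $F\colon X\to\Part$ such that $F(S^ku)=\pi(p_k)$ for
all $k\in\N$.
\end{lemme}

\begin{proof}
Let $\epsilon>0$. Choose $N$ such that each coordinate of the bounded sequence
$(\pi(p_i))_{i\in\N}$ comes within $\epsilon$ of its supremum, and of its
infimum, at indices $i\leq N$. If $u_0\dots u_{N-1}$ occurs in $u$ at position
$j$, then $\pi(p_j)=\pi(p_{j+i})-\pi(p_i)$ for all $i\leq N$, and this forces
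$\norm{\pi(p_j)}\leq\epsilon$. Now if $S^ku$ and $S^{k'}u$ have a long enough
common prefix, this prefix contains $u_0\dots u_{N-1}$ at some position $i$, and
\[
  \norm{\pi(p_k)-\pi(p_{k'})}=\norm{\pi(p_{k+i})-\pi(p_{k'+i})}\leq2\epsilon.
\]
So $S^ku\mapsto\pi(p_k)$ is well defined and uniformly continuous.
\end{proof}

Let $\Phi\colon X\to\T$ be the reduction of $F$ modulo $\Gamma_0$. We have
$\Phi(S^ku)=k\alpha$. Therefore $\Phi$ is onto, $\Phi\circ S=T\circ\Phi$, and
$\Phi$ sends $\mu$ to $\lambda$.

\subsection{Topology and main theorem}

The topology of~\cite{MA} on $\N^A$ has as open sets the sets
\[
  Q_U=\{x\in\N^A\mid\pi(x)\in U\},\qquad U\text{ open in }\Part.
\]
Projecting along $\omega$ onto another hyperplane gives the same topology. If
$U$ is non-empty, so is $Q_U$. Indeed, by minimality of $T$, a ball in $U$
contains vectors $\pi(x)$ with $x\in\Z^A$ and $h(x)$ arbitrarily large, and then
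$x=h(x)\omega+\pi(x)$ is positive.

\begin{thm}[Mercat--Akiyama]\label{main}
For a periodic point $u$ of an irreducible Pisot unit substitution, the
following are equivalent.
\begin{itemize}
\item[(i)] Some piece $D_{u,a}$ has non-empty interior.
\item[(ii)] Almost every point of $\T$ has exactly one preimage under $\Phi$.
\item[(iii)] $(X,S,\mu)$ is measurably isomorphic to the translation
$(\T,T,\lambda)$.
\item[(iv)] $(X,S,\mu)$ has pure discrete spectrum.
\end{itemize}
\end{thm}

By compactness, $\Phi^{-1}$ is continuous on the set of points having a single
preimage, so (ii) implies (iii). The characters of $\T$ show that (iii) implies
(iv). We prove (i)$\Rightarrow$(ii) in section~\ref{s_suff} and
(iv)$\Rightarrow$(i) in section~\ref{s_nec}. Both proofs use the following
neighborhoods of $0$:
\[
  V_r=\{z\in\N^A\mid\norm{\pi(z)}<r\}.
\]
All radii are taken in $(0,1]$.

\begin{lemme}\label{l_V}
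The sets $V_r$ have the following properties.
\begin{itemize}
\item[(a)] We have $h(V_r)=\{t\in\N\mid\norm{t\alpha}<r\}$, and this set meets
every long enough interval of $\N$.
\item[(b)] For all $r$ and $n$, there is $r'$ such that $V_{r'}\subseteq M^nV_r$.
\item[(c)] A subset of $\N^A$ has non-empty interior if and only if it contains
$y+V_r$ for some $y\in\N^A$ and some $r$.
\end{itemize}
\end{lemme}

\begin{proof}
Let $z\in\Z^A$ with $\norm{\pi(z)}<r$. If $h(z)\geq0$, the coordinates of
$z=h(z)\omega+\pi(z)$ are integers greater than $-1$, so $z\in V_r$. Otherwise
$-z\in V_r$ for the same reason. With the minimality of $T$, this observation
gives (a).

For (b), let $z\in V_{r'}$. The vector $M^{-n}z$ is integral, and its projection
$\pi M^{-n}\pi(z)$ has norm less than $r$ if $r'$ is small enough. So it lies in
$V_r$ or in $-V_r$. As $M^n$ and $z$ are non-negative, the second case forces
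$z=0$.

For (c), if $y\in Q_U$ then $y+V_r\subseteq Q_U$ for small $r$. Conversely, let
$U$ be the open ball of center $\pi(y)$ and radius $r$. Each $x\in Q_U$ satisfies
$x-y\in V_r$ or $y-x\in V_r$, and only finitely many $x\in\N^A$ are in the second
case. Removing their projections from $U$ leaves a non-empty open set $U'$ with
$Q_{U'}\subseteq y+V_r$.
\end{proof}

\section{An inner point gives the isomorphism with the translation}
\label{s_suff}

In this section, we assume that some $D_{u,a}$ has non-empty interior.

\subsection{Stable sets of positions}

We call a set $I\subseteq\N$ \defi{stable} if there is a radius $r$ such that
\begin{equation}\label{stable}
  p_k+V_r\subseteq D_{u,u_k}\qquad\text{for all }k\in I.
\end{equation}
A union of two stable sets is stable. The set of all children of the elements of
a stable set is also stable. Indeed, \eqref{child} and~\eqref{stable} give
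$p_j+MV_r\subseteq D_{u,u_j}$ for each such child $j$, and we apply
lemma~\ref{l_V}(b).

We now apply to stable sets the count that is usually made for coincidences
(see~\cite{Dek,Sol}, or~\cite[Section~4]{BMNST}).

\begin{lemme}\label{l_dens}
There are stable sets $I_n$ whose lower densities tend to $1$.
\end{lemme}

\begin{proof}
By lemma~\ref{l_V}(c), we have $y+V_{2r}\subseteq D_{u,a}$ for some $y$ and $r$.
Since $V_r+V_r\subseteq V_{2r}$, the set $J=h(y+V_r)$ is stable. It meets every
long enough interval of $\N$, by lemma~\ref{l_V}(a). So, replacing $s$ by a
power, we may assume that every integer has a child in $J$. We define stable sets
by
\[
  I_0=\emptyset,\qquad
  I_{n+1}=J\cup\{j\in\N\mid\text{the parent of $j$ is in }I_n\}.
\]

Give to each $k\in\N$ the weight $\ell_{u_k}$. The children of $k$ have total
weight $\beta\ell_{u_k}$. Those which are not in $J$ have total weight at most
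$\theta\beta\ell_{u_k}$, where $\theta=1-1/(\kappa\beta)<1$. An integer outside
$I_{n+1}$ is outside $J$, and its parent is outside $I_n$. By induction, the
descendants of $k$ of the $n$-th generation have total weight $\beta^n\ell_{u_k}$,
and those outside $I_n$ have total weight at most $\theta^n\beta^n\ell_{u_k}$.
Hence a proportion at most $\kappa\theta^n$ of these descendants lies outside
$I_n$.

For fixed $n$, these sets of descendants are intervals of bounded length that
partition $\N$. So $I_n$ has lower density at least $1-\kappa\theta^n$.
\end{proof}

\subsection{Proof that (i) implies (ii)}

Let $C_n$ be the closure of $\{k\alpha\mid k\in I_n\}$ in $\T$. As $C_n$ is
closed and $(k\alpha)$ is equidistributed, $\lambda(C_n)$ is at least the lower
density of $I_n$. Thus $C=\bigcup_nC_n$ has full measure.

We claim that all the preimages of a point $\xi\in C$ begin with the same letter.
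Suppose that $\xi\in C_n$, let $r$ be a radius as in~\eqref{stable} for $I_n$,
and fix $k\in I_n$ with $\norm{\xi-k\alpha}<r$. Let $v\in\Phi^{-1}(\xi)$. Every
prefix of $v$ occurs infinitely often in $u$, and $\Phi$ is continuous. So we can
find $j\geq k$, with $S^ju$ close to $v$, such that $u_j=v_0$ and
$\norm{j\alpha-k\alpha}<r$. By lemma~\ref{l_V}(a), we have $j-k=h(z)$ for some
$z\in V_r$. Then $p_k+z\in D_{u,u_k}$ and $h(p_k+z)=j$, so $u_j=u_k$. Hence
$v_0=u_k$, which proves the claim.

For almost every $\xi$, we have $\xi+i\alpha\in C$ for all $i\in\N$. If $v$ and
$v'$ are preimages of such a point, the claim applied to $S^iv$ and $S^iv'$ gives
$v_i=v'_i$ for all $i$. Since $\Phi$ is onto, this proves (ii). \qed

\begin{rem}
The tiling and the domain exchange, which are steps of the proof in~\cite{MA},
are here consequences of (ii). The set $R_a=\overline{\pi(D_{u,a})}$ is the image
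under $F$ of the set of words of $X$ beginning with $a$. The sets $R_a+\gamma$,
for $a\in A$ and $\gamma\in\Gamma_0$, cover $\Part$ because $\Phi$ is onto. They
are disjoint in measure, because the class of a point lying in two of them has
two preimages. Finally $F(Sv)=F(v)+\pi(e_{v_0})$, so $F$ is a measurable
conjugacy with the exchange of the pieces $R_a$.
\end{rem}

\section{Pure discreteness gives an inner point}\label{s_nec}

\subsection{Counting in a prefix}

The following form of linear recurrence (see~\cite{DHS}) compares the beginning
of $u$ with the measure $\mu$.

\begin{lemme}\label{l_count}
There is a constant $K$ such that, for every integer $N\geq1$ and every set
$Y\subseteq X$ that depends only on the first $N$ letters,
\[
  \#\{j<N\mid S^ju\in Y\}\leq KN\mu(Y).
\]
\end{lemme}

\begin{proof}
Let $n$ be the least integer with $\beta^n\geq2\kappa N$. By~\eqref{growth}, the
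prefix $s^n(u_0)$ of $u$ has length at least $2N$, and all the blocks $s^n(a)$
have length $O(N)$. The letter $u_0$ occurs in $u$ with bounded gaps, and
$u=s^n(u)$. So there is an integer $K$, independent of $N$, such that every factor
of $u$ of length $KN$ contains $u_0\dots u_{2N-1}$. For every $v\in X$, this gives
\[
  \#\{j<N\mid S^ju\in Y\}\leq\sum_{j<KN}\one_Y(S^jv),
\]
and we integrate with respect to $\mu$.
\end{proof}

We will apply this lemma to the sets
\[
  Y_{t,m}=\{v\in X\mid v\text{ and }S^tv\text{ have the same first $m$ letters}\}
\]
and to their complements. They depend only on the first $t+m$ letters.

\subsection{Eigenvalues}

The next statement is known from~\cite{BK,Sing}. We prove it by a coboundary
argument (see~\cite{Host,Mer} for coboundaries and return words).

\begin{lemme}\label{l_group}
A subgroup $G$ of $\Z^A$ that contains $D_{u,a}-D_{u,a}$ for every $a\in A$ is
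equal to $\Z^A$.
\end{lemme}

\begin{proof}
The classes of $p_k$ and of $p_{k+1}=p_k+e_{u_k}$ modulo $G$ depend only on the
letter $u_k$. So there is a linear form $\phi$ with integer coefficients such that
\[
  \phi(e_{u_k})=\one_G(p_{k+1})-\one_G(p_k)\qquad\text{for all }k.
\]
Summing, we see that $\phi(p_k)=\one_G(p_k)-1$ is bounded. By
lemma~\ref{l_basic} we have $p_k=k\omega+O(1)$, so $\phi(\omega)=0$, and then
$\phi=0$. Thus $G$ contains every $p_k$, and hence every $e_a$.
\end{proof}

The following argument is essentially due to Host~\cite{Host}.

\begin{lemme}\label{l_eig}
For every eigenvalue $\zeta$ of $(X,S,\mu)$ and every $z\in\Z^A$, we have
$\zeta^{h(M^nz)}\to1$ as $n\to\infty$.
\end{lemme}

\begin{proof}
The vectors $z$ with this property form a group. By lemma~\ref{l_group}, it is
enough to treat $z=p_{k'}-p_k$, where $k<k'$ and $u_k=u_{k'}=a$. Let
$t_n=h(M^nz)$. The prefix $s^n(u_0\dots u_{k'})$ of $u$ has length
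$N\leq(k'+1)\kappa\beta^n$, and it contains two occurrences of $s^n(a)$ at
distance $t_n$. Hence, for fixed $m$ and large $n$, we have $t_n+m\leq N$, and
$S^ju\in Y_{t_n,m}$ for at least $\kappa^{-1}\beta^n-m$ values of $j<N$.
Lemma~\ref{l_count} gives
\[
  \liminf_{n\to\infty}\mu(Y_{t_n,m})\geq c:=\frac1{K\kappa^2(k'+1)},
\]
where $c$ does not depend on $m$.

Let $f$ be an eigenfunction for $\zeta$. By ergodicity we may take $\abs f=1$. If
a function $g$ depends only on the first $m$ letters, then almost everywhere on
$Y_{t_n,m}$ we have
\[
  \abs{\zeta^{t_n}-1}=\abs{f\circ S^{t_n}-f}\leq\abs{f-g}\circ S^{t_n}+\abs{f-g}.
\]
Integrating, we get $c\limsup_n\abs{\zeta^{t_n}-1}\leq2\norm{f-g}_{L^1}$. The
right side is arbitrarily small for suitable $m$ and $g$.
\end{proof}

\subsection{Proof that (iv) implies (i)}

We first consider one vector at a time. The following lemma is a symbolic
analogue of a density criterion of Solomyak~\cite{Sol}.

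\begin{lemme}\label{l_one}
If the spectrum is pure discrete, then for every $z\in\N^A$,
\[
  \#\{j<\beta^n\mid p_j+M^nz\notin D_{u,u_j}\}=o(\beta^n)
  \qquad\text{as }n\to\infty.
\]
\end{lemme}

\begin{proof}
By lemma~\ref{l_F}, we can fix $m\geq1$ such that $\norm{F(v)-F(v')}\leq1/2$
whenever $v$ and $v'$ have the same first $m$ letters. Let $t_n=h(M^nz)$. By
lemma~\ref{l_eig}, we have $f\circ S^{t_n}\to f$ in $L^2(\mu)$ for every
eigenfunction $f$, and hence for every $f\in L^2(\mu)$. Taking for $f$ the
indicator functions of the cylinders of length $m$, we get $\mu(Y_{t_n,m})\to1$.
We apply lemma~\ref{l_count} to $X\setminus Y_{t_n,m}$, with
$N=\lceil\beta^n\rceil+t_n+m=O(\beta^n)$. It shows that $S^ju\in Y_{t_n,m}$ for
all $j<\beta^n$ but $o(\beta^n)$ of them.

For such a $j$, we have $u_{j+t_n}=u_j$. The integer vector
$x=p_{j+t_n}-p_j-M^nz$ satisfies $h(x)=0$, so
\[
  \norm x=\norm{\pi(x)}
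  \leq\norm{F(S^{j+t_n}u)-F(S^ju)}+\norm{\pi(M^nz)}
  \leq\tfrac12+\norm{\pi(M^nz)}.
\]
This bound does not depend on $j$, and it is less than $1$ for large $n$. Then
$x=0$, that is, $p_j+M^nz=p_{j+t_n}\in D_{u,u_j}$.
\end{proof}

It remains to see that finitely many vectors control the whole of $V_1$. The
reason is the same as for the finiteness of the set of overlaps in~\cite{Sol}.

\begin{lemme}\label{l_finite}
There is a finite set $E\subseteq V_1$ such that, for all $n\in\N$, $j<\beta^n$
and $a\in A$,
\[
  p_j+M^nE\subseteq D_{u,a}\quad\Longrightarrow\quad p_j+M^nV_1\subseteq D_{u,a}.
\]
\end{lemme}

\begin{proof}
For $z\in V_1$, write $z=p_k+x$ with $x\in\N^A$ and $k$ as large as possible. The
coordinate of index $u_k$ of $x=h(x)\omega+\pi(x)$ is then zero. Since $\omega$ is
positive and $\pi(x)=\pi(z)-\pi(p_k)$ is bounded, we have $h(x)\leq H$ for a
constant $H$ independent of $z$. Fix an integer $m\geq\kappa(1+\kappa H)$. We call
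\defi{type} of $z$ the pair $(x,w)$, where $w=u_k\dots u_{k+m-1}$. There are
finitely many types. Let $E$ consist of one vector of each type that occurs.

Let $j<\beta^n$ and $y=p_j+M^nx$, so that $p_j+M^nz=M^np_k+y$.
By~\eqref{growth},
\[
  0\leq h(y)<(1+\kappa H)\beta^n\leq\abs{s^n(w)}.
\]
The word $u$ begins with $s^n(u_0\dots u_{k-1})\,s^n(w)$, and
$\Ab(s^n(u_0\dots u_{k-1}))=M^np_k$. Therefore $p_j+M^nz\in D_{u,a}$ if and only
if $s^n(w)$ has a prefix $w'a$ with $\Ab(w')=y$. This condition depends on $z$
only through its type.
\end{proof}

Assume now (iv). As $E$ is finite, lemma~\ref{l_one} gives, for $n$ large enough,
an integer $j<\beta^n$ such that $p_j+M^nE\subseteq D_{u,u_j}$. By
lemma~\ref{l_finite},
\[
  p_j+M^nV_1\subseteq D_{u,u_j}.
\]
So $D_{u,u_j}$ has non-empty interior, by lemma~\ref{l_V}(b) and (c). This
proves (i), and theorem~\ref{main} follows. \qed

\end{document}
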